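# Sharp Gaps Between Asymmetric Gaussian Multiple Descriptions and Multilevel Diversity Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Gaussian multiple description (MD) coding with $K$ descriptions and arbitrary distortion constraints, which take $L$ distinct values. For $K=3$, Mohajer, Tian and Diggavi placed the rate region within a constant of a polyhedron derived from asymmetric multilevel diversity (A-MLD) coding. We extend their outer bound to every $K$, with a gap of $\frac12\log\big(e\min\{K,2\sqrt L\}\big)$ bits per description. Known separation theorems give $\frac12\log L$, which can be almost $K/2$. The new gap is optimal in both $K$ and $L$, up to doubly logarithmic terms. In particular, successive refinement followed by A-MLD coding is not within a universal constant of optimal, unlike in the symmetric problem. We also determine the worst-case distortion loss of this scheme exactly: it is a factor of $L$.

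## I. Introduction

In multilevel diversity coding, data layers of decreasing importance are stored in $K$ descriptions, and a decoder holding some of the descriptions must recover a prescribed number of layers. Roche, Yeung and Hau [2] and Yeung and Zhang [3] solved the symmetric problem, where this number depends only on how many descriptions are available. Mohajer, Tian and Diggavi [1] introduced the asymmetric (A-MLD) problem and found its rate region for $K=3$. The region is a polyhedron, and the converse needs only the monotonicity and submodularity of entropy.

The lossy counterpart is the multiple description (MD) problem, solved for two descriptions of a Gaussian source by Ozarow [4]. A simple scheme applies a successive refinement (SR) code [5] and passes its layers to an A-MLD code. We call this *separation*. For $K=3$, it is shown in [1] that the Gaussian MD region lies within a constant of the A-MLD polyhedron.

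Two results are known for larger $K$. With symmetric rates and distortions, Tian, Mohajer and Diggavi [6] proved that separation loses less than $1.48$ bits per description, for every $K$. Without symmetry, one can use the theorem of Tian, Diggavi and Shamai [7] for general broadcast channels (see also [8], [9]). It bounds the distortion loss by a factor equal to the number of receivers, and the argument needs only the number $L$ of distinct distortion levels. This corresponds to $\frac12\log L$ bits per description, where $L$ may be $2^K-1$. These results leave open whether the gap has to grow at all.

We show that it does, and we find its growth relative to the polyhedron. Every A-MLD rate inequality that follows from monotonicity and submodularity holds for the Gaussian problem with a loss of at most $\frac12\log(eK)$ bits per description. An explicit code shows that the leading term $\frac12\log K$ cannot be reduced. A second code shows that the distortion factor $L$ is exactly optimal for multiple descriptions.

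Section II defines the problems and Section III states the results. Section IV proves a lemma on the lossless problem, and Section V proves the three theorems. Section VI discusses what remains open. Two technical proofs are in the appendix.

## II. Notations and Problem Formulation

Logarithms are to base 2. We write $[K]=\{1,\dots,K\}$, $u\vee v=\max\{u,v\}$, $u\wedge v=\min\{u,v\}$ and $u^+=u\vee0$. The all-ones vector is $\mathbf 1$. A decoder is a non-empty set $S\subseteq[K]$, and it observes the descriptions $\Gamma_S=(\Gamma_i)_{i\in S}$.

### A. Asymmetric Multilevel Diversity Coding

After the lossless pre-coding of [1], the sources form one stream of fair bits. At block length $n$, let $U_u$ denote its first $\lfloor nu\rfloor$ bits. Given $\mathbf r=(r_S)\ge0$, a rate tuple $\mathbf R$ belongs to $\mathcal R_{\rm MLD}(\mathbf r)$ if, for every $\varepsilon>0$ and all large $n$, there are descriptions of rates at most $R_i+\varepsilon$ from which each decoder $S$ recovers $U_{(r_S-\varepsilon)^+}$ with error probability at most $\varepsilon$.

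**Definition 1.** Let $\Lambda\subset[0,\infty)$ be a finite set containing $0$. A *rank function* on $2^{[K]}\times\Lambda$ is a function $f$ that is non-decreasing in both arguments, has $f(\emptyset,u)=u$, and is submodular:
$$f(S,u)+f(T,v)\ge f(S\cup T,u\vee v)+f(S\cap T,u\wedge v).$$
The polyhedron $\mathcal P(\mathbf r)$ consists of all $\mathbf R$ for which some rank function with $\Lambda=\{0\}\cup\{r_S\}_S$ satisfies
$$f(\{i\},0)\le R_i\quad\text{and}\quad f(S,r_S)=f(S,0)\qquad\text{for all } i,\ S. \tag{1}$$

This is the linear programming bound in the variables $\Gamma_i$ and $U_u$. Taking limits of $\frac1nH(\Gamma_S,U_u)$ and using Fano's inequality gives
$$\mathcal R_{\rm MLD}(\mathbf r)\subseteq\mathcal P(\mathbf r).$$
For $K=3$ the two regions coincide by [1, Theorem 1], whose converse uses only Definition 1.

As on any product of chains, submodularity is equivalent to two local conditions. Here $Sa$ stands for $S\cup\{a\}$.

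- **(a)** $f(Sa,u)+f(Sb,u)\ge f(S,u)+f(Sab,u)$ for distinct $a,b\notin S$.
- **(b)** For $u<v$, the difference $f(S,v)-f(S,u)$ is non-increasing in $S$.

By (b), condition (1) implies $f(T,u)=f(T,0)$ whenever $T\supseteq S$ and $u\le r_S$. We also write
$$f(A\,|\,B,u)=f(A\cup B,u)-f(B,u).$$
This quantity is non-negative. It is non-decreasing and submodular in $A$, and non-increasing in $B$ and $u$.

### B. Asymmetric Gaussian Multiple-Description Coding

Let $X\in\mathbb R^n$ be a standard Gaussian vector, and let $\mathbf D=(D_S)$ with $0<D_S\le1$. A tuple $\mathbf R$ belongs to $\mathcal R_{\rm MD}(\mathbf D)$ if, for every $\varepsilon>0$ and all large $n$, there are descriptions $\Gamma_i(X)$ of rates at most $R_i+\varepsilon$ and reconstructions $\hat X_S(\Gamma_S)$ with
$$\Delta_S:=\tfrac1n\mathbb E\|X-\hat X_S\|^2\le D_S+\varepsilon .$$
The *levels* of $\mathbf D$ are its distinct entries below $1$. We denote them by $D_1>\dots>D_L$ and assume $L\ge1$. Decoders not mentioned in a construction have $D_S=1$.

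Put $r_S=\frac12\log(1/D_S)$ and $\mathcal R_{\rm sep}(\mathbf D)=\mathcal R_{\rm MLD}(\mathbf r)$. The Gaussian source is successively refinable, so $\mathcal R_{\rm sep}(\mathbf D)\subseteq\mathcal R_{\rm MD}(\mathbf D)$ for every $K$, as in [1, Section V-B]. The *gap* to a region $\mathcal Q$ is the infimum of all $c\ge0$ with $\mathcal R_{\rm MD}(\mathbf D)+c\mathbf 1\subseteq\mathcal Q$.

## III. The Main Results

### A. A Polyhedral Outer Bound for $K$ Descriptions

**Theorem 1.** For every $K$ and $\mathbf D$, with $\kappa=\min\{K,2\sqrt L\}$,
$$\mathcal R_{\rm MD}(\mathbf D)+\tfrac12\log(e\kappa)\,\mathbf 1\subseteq\mathcal P(\mathbf r).$$

Thus any inequality $\sum_iw_iR_i\ge\sum_S\lambda_Sr_S$ that is valid on $\mathcal P(\mathbf r)$ yields the Gaussian bound
$$\sum_iw_iR_i\ \ge\ \sum_S\frac{\lambda_S}2\log\frac1{D_S}-\frac12\log(e\kappa)\sum_iw_i .$$
Whenever $\mathcal P(\mathbf r)$ is achievable in the lossless problem, Theorem 1 determines the Gaussian region to within $\frac12\log(e\kappa)$ bits per description. The theorem is aimed at large $K$; for $K=3$, the constants computed individually in [1] are smaller.

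The next theorem shows that the gap in Theorem 1 is essentially the best possible.

**Theorem 2.** For every integer $E\ge1$, there are an instance with $K\le4E^32^E$ descriptions and $L\le3E^34^E$ levels, and a tuple $\mathbf R\in\mathcal R_{\rm MD}(\mathbf D)$, such that
$$\mathbf R+c\mathbf 1\in\mathcal P(\mathbf r)\quad\Longrightarrow\quad c>\frac E2-4 .$$

### B. The Exact Distortion Loss of Separation

For positive factors $\mathbf C=(C_1,\dots,C_L)$, let $\mathbf{CD}$ be obtained from $\mathbf D$ by replacing each level $D_j$ with $\min\{1,C_jD_j\}$.

**Theorem 3.** The inclusion $\mathcal R_{\rm MD}(\mathbf D)\subseteq\mathcal R_{\rm sep}(\mathbf{CD})$ holds for all $K$ and all $\mathbf D$ with $L$ levels if and only if
$$\sum_{j=1}^L\frac1{C_j}\le1 .$$
In particular, the smallest common factor is exactly $L$. It is already needed with $K=L!$ descriptions.

Sufficiency is essentially due to [7], where the choices $C_j=L$ and $C_j=2^j$ appear. The new part is necessity.

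**Corollary 1.** The worst-case gaps, in bits per description, are as follows.

| Gap to | $K$ descriptions | At most $L$ levels |
|---|---|---|
| $\mathcal P(\mathbf r)$ | $\frac12\log K+O(\log\log K)$ | $\frac14\log L+O(\log\log L)$ |
| $\mathcal R_{\rm sep}(\mathbf D)$ | between $(\frac12-o(1))\log K$ and $K/2$ | between $(\frac14-o(1))\log L$ and $\frac12\log L$ |

*Proof.* For the lower bounds, take the largest admissible $E$ in Theorem 2, add empty descriptions if necessary, and use $\mathcal R_{\rm sep}(\mathbf D)\subseteq\mathcal P(\mathbf r)$. The upper bounds in the first row are Theorem 1. For the second row, apply Theorem 3 with $C_j=L$. Then prepend $\frac n2\log L$ bits to the stream and store them in every description. ∎

## IV. Asymmetric Multilevel Diversity Coding

A Gaussian code will give a rank function that satisfies the decoding conditions only approximately. The following lemma repairs all of these conditions at once, although there may be exponentially many. The quadratic term in its first step follows Csirmaz's argument on the limits of Shannon inequalities in secret sharing [10].

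**Lemma 1.** Let $F$ be a rank function on $2^{[K]}\times\Lambda$, where $\Lambda=\{0=u_0<\dots<u_J\}$ and $J\le L$. Let $\tau:2^{[K]}\to\Lambda$ be non-decreasing with $\tau(\emptyset)=0$, and suppose that
$$F(S,\tau(S))\le F(S,0)+\delta\qquad\text{for all }S. \tag{2}$$
Then there is a rank function $G$ such that, for all $S$ and $i$,
$$G(S,\tau(S))=G(S,0),\qquad G(\{i\},0)\le F(\{i\},0)+\kappa\delta .$$

*Proof. Step 1.* Suppose in addition that, for some integer $k\ge1$,
$$F(S,\tau(S))=F(S,0)\qquad\text{whenever }|S|>k. \tag{3}$$
Define
$$\bar F(S,u)=F(S,u\vee\tau(S)),\qquad G(S,u)=\bar F(S,u)+\delta\sum_{l=1}^{|S|}(k-l)^+ .$$
Then $G$ is non-decreasing, $G(\emptyset,u)=u$, and $G(S,\tau(S))=G(S,0)$. Also $G(\{i\},0)\le F(\{i\},0)+k\delta$.

To check (a), put $w=u\vee\tau(Sa)\vee\tau(Sb)$. Submodularity and monotonicity of $F$ give
$$\bar F(Sa,u)+\bar F(Sb,u)\ge F(Sab,w)+\bar F(S,u).$$
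By (2) and (3), the difference $\bar F(Sab,u)-F(Sab,w)$ is at most $\delta$, and it vanishes unless $|S|+2\le k$. The sum in $G$ contributes a surplus of $\delta$ to (a) when $|S|+2\le k$, and zero otherwise. Hence $G$ satisfies (a).

To check (b), let $S\subseteq T$ and $u<v$. If $v\le\tau(T)$, the increment $\bar F(T,v)-\bar F(T,u)$ is zero. Otherwise it equals
$$F(T,v)-F(T,u\vee\tau(T))\le F(S,v)-F(S,u\vee\tau(T))\le\bar F(S,v)-\bar F(S,u).$$
So $G$ is a rank function. For $k=K$, assumption (3) is vacuous, and the cost is $K\delta$.

*Step 2.* Now let $k=\lfloor\sqrt L\rfloor$. We first modify $F$ so that (3) holds. Set $F'=\min\{F_1,F_2\}$, where
$$F_1(S,u_j)=F(S,u_j)+\frac{\delta L|S|}{k+1},\qquad F_2(S,u_j)=\min_{j\le l\le J}\big[F(S,u_l)+\delta(L-l)\big].$$
Both functions are non-decreasing and submodular. For $F_2$, this is seen by replacing two minimizers $l,l'$ with $l\vee l'$ and $l\wedge l'$. The difference
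$$F_2(S,u_j)-F(S,u_j)=\min_{j\le l\le J}\big[F(S,u_l)-F(S,u_j)+\delta(L-l)\big]$$
lies in $[0,\delta L]$. It is non-increasing in $S$ by (b). It is non-increasing in $j$, since a minimizer $l$ for $j$ can be replaced with $l\vee(j+1)$ for $j+1$. Therefore $F_1-F_2$ is non-decreasing.

A standard argument now shows that $F'$ is submodular. The only case to check is that of two points $\xi,\zeta$ where the minimum is attained by different functions, and there
$$F_1(\xi)+F_2(\zeta)\ge(F_1-F_2)(\xi)+F_2(\xi\wedge\zeta)+F_2(\xi\vee\zeta)\ge F_1(\xi\wedge\zeta)+F_2(\xi\vee\zeta).$$
Since $F_2\ge F$, we also have $F'(\emptyset,u)=u$. Thus $F'$ is a rank function.

By (2), an index $l$ with $u_l<\tau(S)$ does no better in $F_2$ than the index of $\tau(S)$. Hence $F_2(S,\tau(S))=F_2(S,0)$, and $F'$ satisfies (2). For $|S|>k$ we have $F'=F_2$, so $F'$ also satisfies (3). Applying Step 1 to $F'$ gives a total cost of $\delta\big(L/(k+1)+k\big)\le2\sqrt L\,\delta$. ∎

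## V. Asymmetric Multiple Description Coding

### A. An Outer Bound for the Rate Region: Proof of Theorem 1

As in [1], [4] and [6], we introduce degraded versions of the source. For $0\le q\le1$, let $Y(q)$ be the position at time $1-q$ of a standard Brownian motion in $\mathbb R^n$, with $X=Y(0)$. The next lemma is a form of [1, Lemmas 3 and 4]. A short proof is in Appendix A.

**Lemma 2.** For any MD code and $0\le q'\le q\le1$ with $q>0$,
$$I\big(\Gamma_S;Y(q')\,\big|\,Y(q)\big)\ge\frac n2\log\frac q{q'+\Delta_S}.$$

*Proof of Theorem 1.* Write $Y_u=Y(4^{-u})$, so that $Y_0=0$ and $I(X;Y_u)=nu$. Given an MD code, define
$$F(S,u)=u+\tfrac1nH(\Gamma_S\,|\,Y_u).$$
This function is non-decreasing in $S$, satisfies (a), and has $F(\emptyset,u)=u$. For $u<v$, the Markov chain $\Gamma_S\leftrightarrow X\leftrightarrow Y_v\leftrightarrow Y_u$ gives
$$F(S,v)-F(S,u)=v-u-\tfrac1nI(\Gamma_S;Y_v\,|\,Y_u).$$
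The right side is non-increasing in $S$. It is non-negative because $I(X;Y_v|Y_u)=n(v-u)$. So $F$ is a rank function on every finite set of depths containing $0$.

Let $\mathbf R\in\mathcal R_{\rm MD}(\mathbf D)$, and put
$$\gamma=\tfrac12\log\kappa,\qquad\Lambda=\{0\}\cup\{(r_S-\gamma)^+\}_S .$$
Apply Lemma 2 with $q=1$ and pass to a convergent subsequence of codes. We obtain a rank function $F$ on $2^{[K]}\times\Lambda$ with $F(\{i\},0)\le R_i$ and
$$F(S,u)-F(S,0)\le\tfrac12\log(1+4^uD_S). \tag{4}$$

Let $\tau(S)$ be the largest value of $(r_T-\gamma)^+$ over non-empty $T\subseteq S$, with $\tau(\emptyset)=0$. By (4) and (b), condition (2) holds with $\delta=\frac12\log(1+1/\kappa)$. Take $G$ from Lemma 1 and define
$$f(S,u)=G\big(S,(u-\gamma)^+\big)+\begin{cases}u\wedge\gamma,&S=\emptyset,\\ \gamma,&S\ne\emptyset.\end{cases}$$
Both terms are non-decreasing and submodular. Moreover $f(\emptyset,u)=u$ and $f(S,r_S)=f(S,0)$. Finally,
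$$f(\{i\},0)\le R_i+\tfrac\kappa2\log(1+1/\kappa)+\tfrac12\log\kappa\le R_i+\tfrac12\log(e\kappa).\qquad∎$$

### B. A Staircase Coding Scheme: Proof of Theorem 2

If a decoder lacks the next refinement bits on only a $1/m$ fraction of the samples, its distortion is smaller by a factor of order $m$. The lossless problem gives no credit for such partial knowledge. We build a code in which this happens many times, and we use binary XOR to keep the number of descriptions close to $m$.

Set
$$m=2^E,\qquad M=mE,\qquad N=M^2,\qquad Z=N+2m,\qquad\gamma=\tfrac12\log(m/2).$$
Unless stated otherwise, the indices range over $0\le\ell<E$, $0\le s<N$ and $1\le t\le m$. Write $k(s)=\lfloor s/m\rfloor$.

**The descriptions.** Split the source block into $m$ equal *strips*, and encode each strip with an SR code. The *segment* $(u,v]$ of a strip consists of the bits that refine its distortion from $4^{-u}$ to $4^{-v}$. It has rate $(v-u)/m$ per source sample. Only finitely many depths occur, so these rates and distortions are achievable up to arbitrarily small errors [5], which we suppress.

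Let $a_s$ be the bit string that contains, for every $\ell$ and $t$, the segment $(\ell Z+mk(s),\ \ell Z+s+t]$ of strip $t$. The rates of the strings $a_s$ add up to
$$W=\sum_{\ell,s}\Big(s-mk(s)+\frac{m+1}2\Big). \tag{5}$$
Concatenate the segments $(EZ,EZ+W]$ of all strips. Cut the result into strings $z_s$ of the same lengths as the $a_s$. The descriptions are:

- $b_{\ell,t}$, the segment $(\ell Z,(\ell+1)Z]$ of strip $t$;
- $d_{\ell,k}$ for $0\le k<N/m$, the segments $(0,\ell Z+mk]$ of all strips;
- $x_i$ for $0\le i<M$, the strings $z_s$ with $\lfloor s/M\rfloor=i$;
- $y_j$ for $0\le j<M$, the strings $z_s\oplus a_s$ with $s\equiv j\pmod M$.

Let $\mathbf R$ be their rate tuple. The $x_i$ have total rate $W$, and so do the $y_j$. For $s=Mi+j$, the pair $A_s=\{x_i,y_j\}$ determines $a_s$.

**The decoders.** Let $B_{\ell,t}$ consist of all $b_{\ell',t'}$ with $\ell'<\ell$, together with all $b_{\ell,t'}$ with $t'<t$. Then $B=B_{E,1}$ is the set of all $M$ descriptions $b_{\ell,t}$. Let $\mathcal X=\{x_i\}_i$ and $\mathcal Y=\{y_j\}_j$. We impose the following constraints.

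| Decoder $S$ | $r_S$ |
|---|---|
| $\{d_{\ell,k}\}$ | $\ell Z+mk$ |
| $B_{\ell,1}$, for $1\le\ell\le E$ | $\ell Z$ |
| $B\cup\mathcal X$ and $B\cup\mathcal Y$ | $EZ+W$ |
| $A_s\cup\{d_{\ell,k(s)}\}\cup B_{\ell,t}$ | $\ell Z+s+t+\gamma$ |

The decoders in the first three rows know every strip to depth $r_S$. For $B\cup\mathcal Y$, this holds because $B$ determines every $a_s$.

A decoder in the last row knows each strip $t'<t$ to depth $(\ell+1)Z$, and each strip $t'\ge t$ to depth $\ell Z+s+t'$. Its distortion is therefore at most
$$\Big(4^{-m}+\frac4{3m}\Big)4^{-(\ell Z+s+t)}\le\frac2m\,4^{-(\ell Z+s+t)}=4^{-r_S}.$$
Hence $\mathbf R\in\mathcal R_{\rm MD}(\mathbf D)$. Counting descriptions and levels gives
$$K=mE^3+3mE\le4mE^3,\qquad L\le mE^3+2+E(N+m-1)\le3m^2E^3 .$$

**The converse.** Let $f$ be a rank function showing that $\mathbf R+c\mathbf 1\in\mathcal P(\mathbf r)$. Since $d_{0,0}$ has rate zero, $c\ge0$. For given $(\ell,s)$, put
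$$v_0=\ell Z+mk(s),\qquad v_t=\ell Z+s+t+\gamma .$$
These depths increase with $t$ and lie in $[\ell Z,(\ell+1)Z]$. We bound
$$\Sigma=\sum_{\ell,s,t}\big[f(B_{\ell,t},v_t)-f(B_{\ell,t},v_{t-1})\big]$$
from above and from below.

*Upper bound.* Fix $(\ell,s)$, and write $d=d_{\ell,k(s)}$ and $A=A_s\cup\{d\}$. By the last row of the table, the term with index $t$ equals
$$f(A\,|\,B_{\ell,t},v_{t-1})-f(A\,|\,B_{\ell,t},v_t).$$
The sets $B_{\ell,t}$ increase with $t$, so the sum over $t$ is at most
$$\begin{aligned}
&f(A\,|\,B_{\ell,1},v_0)-f(A\,|\,B_{\ell,m},v_m)\\
&\qquad\le f(\{d\}\,|\,\emptyset,v_0)+f(A_s\,|\,B_{\ell,1},\ell Z)-f\big(A_s\,|\,B_{\ell+1,1},(\ell+1)Z\big).
\end{aligned}$$
By the first row, $f(\{d\}|\emptyset,v_0)=f(\{d\},0)-v_0\le c$. The other two terms telescope in $\ell$. With $\psi(T)=f(T|B,EZ)$, we obtain
$$\Sigma\le ENc+\sum_sf(A_s,0)-\sum_s\psi(A_s). \tag{6}$$

Each $x_i$ and each $y_j$ belongs to $M$ pairs, so $\sum_sf(A_s,0)\le2MW+2Nc$. The second row gives $f(B,EZ)=f(B,0)\le EZ+Mc$. The third row then gives $\psi(\mathcal X),\psi(\mathcal Y)\ge W-Mc$. For each $j$, submodularity yields
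$$\sum_i\psi(\{x_i,y_j\})\ge\psi(\mathcal X)+(M-1)\psi(\{y_j\}).$$
Summing over $j$, we get
$$\sum_s\psi(A_s)\ge M\psi(\mathcal X)+(M-1)\psi(\mathcal Y)\ge(2M-1)(W-Mc).$$
Substitution in (6) gives
$$\Sigma\le W+(E+4)Nc. \tag{7}$$

*Lower bound.* Now fix $(\ell,t)$, and put $\varphi(u)=f(B_{\ell,t}\,|\,\emptyset,u)$. The term of $\Sigma$ with index $s$ equals
$$v_t-v_{t-1}-\big[\varphi(v_{t-1})-\varphi(v_t)\big].$$
The function $\varphi$ is non-negative and non-increasing. By the second row of the table (or trivially if $\ell=0$),
$$\varphi(\ell Z)=f(B_{\ell,t},0)-\ell Z\le(t-1)Z/m+Mc .$$

For $t\ge2$, the intervals $(v_{t-1},v_t]$ are disjoint as $s$ varies. The brackets therefore add up to at most $\varphi(\ell Z)$. For $t=1$, the interval lies in $(\ell Z+s-m,\ \ell Z+s+m]$, so no point is covered more than $2m$ times. The brackets then add up to at most $2m\cdot Mc$.

Over all $\ell,s,t$, the brackets total at most $E\frac{m-1}2Z+3Nc$, since $EmM=N$. By (5), the lengths $v_t-v_{t-1}$ total $W+EN\big(\frac{m-1}2+\gamma\big)$. Hence
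$$\Sigma\ge W+EN\gamma-Em(m-1)-3Nc. \tag{8}$$

Comparing (7) with (8), and using $Em^2\le N$ and $\gamma=(E-1)/2$, we conclude that
$$c\ge\frac{E\gamma-1}{E+7}=\frac{E^2-E-2}{2(E+7)}>\frac E2-4 .\qquad∎$$

### C. A Cascade of Two-Level Codes: Proof of Theorem 3

For a probability vector $(p_1,\dots,p_L)$ with positive entries, write $P_j=p_j+\dots+p_L$ and $P_{L+1}=0$.

**Sufficiency.** We follow the superposition argument of [7], [9]. Choose $p$ with $p_j\ge1/C_j$. Put $q_0=1$ and
$$q_j=q_{j-1}\wedge\frac{D_jP_{j+1}}{p_j},\qquad h_j=\Big(\frac12\log\frac{q_{j-1}}{q_j+D_j}\Big)^+ .$$
Since $q_L=0$, the source $X$ is the sum of the independent Gaussian layers $Y(q_j)-Y(q_{j-1})$.

Fix an MD code, and regard $X\mapsto(\Gamma_S)_S$ as one use of a broadcast channel. Over many uses, draw an independent random codebook for each layer and transmit the sum of the selected codewords. A receiver $S$ that knows the earlier codewords can decode layer $j$ at any rate below $I(\Gamma_S;Y(q_j)|Y(q_{j-1}))$. A layer of rate zero has a single known codeword.

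By Lemma 2, a decoder of level $D_l$ can thus recover the layers $j\le l$ at rates arbitrarily close to $h_j$ per sample. This is an A-MLD code with the same description rates.

It remains to show that $\Pi_j=4^{h_1+\dots+h_j}$ satisfies $\Pi_jD_j\ge p_j$. We prove this by induction, together with $\Pi_jq_j\ge P_{j+1}$, which holds for $j=0$.

- If $q_j=q_{j-1}$, then $\Pi_jq_j\ge P_j$ and $D_j\ge q_jp_j/P_{j+1}$. Both claims follow.
- Otherwise $q_j+D_j=D_jP_j/p_j$. Then $\Pi_j\ge\Pi_{j-1}q_{j-1}/(q_j+D_j)\ge p_j/D_j$, and both claims follow again.

**Necessity.** We use the Gaussian source–channel erasure codes of Pradhan, Puri and Ramchandran [11]; see also [12].

**Lemma 3** ([11]). Let $V_b=X_1+N_b$ for $b\in[m]$. Here $X_1$ is a standard Gaussian variable, and $(N_b)$ is an independent, exchangeable, non-singular, zero-mean Gaussian vector. For $1\le k\le m$, there are MD codes with $m$ descriptions, each of rate arbitrarily close to
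$$\varrho=\tfrac1kh(V_1,\dots,V_k)-\tfrac1mh(N_1,\dots,N_m),$$
in which any $l\ge k$ descriptions approach the minimum mean squared error of estimating $X_1$ from $V_1,\dots,V_l$.

Let $\rho=k/m<1$ and $0<\eta<1$. Give the noise covariance the eigenvalue $m\eta^2$ on $\mathbf 1$, and the eigenvalue $\theta=k\eta(1-\eta)/(1-\rho)$ on its orthogonal complement. The average of $k$ noises then has variance $\eta$, and the average of all $m$ has variance $\eta^2$. So any $k$ descriptions achieve distortion $\eta$, and all $m$ achieve $\eta^2$. As $\eta\to0$, the rate satisfies
$$k\varrho=\frac12\log\frac{k(1+\eta)}\theta+\frac\rho2\log\frac\theta{m\eta^2}=\frac{1+\rho}2\log\frac1\eta-\frac12h_B(\rho)+o(1), \tag{9}$$
where $h_B$ is the binary entropy function.

We will apply these codes to quantization errors, which need not be Gaussian. The next lemma permits this. It expresses the familiar robustness of Gaussian codes (compare [13]) and is proved in Appendix A.

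**Lemma 4.** Let $\mathbf R\in\mathcal R_{\rm MD}(\mathbf D)$ and $\varepsilon>0$. Let $T$ consist of $\nu$ independent copies of a random vector with mean square $v$ per sample. For large $\nu$, there is a code for $T$ with shared randomness, rates at most $R_i+\varepsilon$, and distortions at most $vD_S+\varepsilon$.

*The instance.* Let $p$ be rational. For $j<L$, write $P_{j+1}/P_j=k_j/m_j$ with positive integers $k_j<m_j$. Index the $K=\prod_jm_j$ descriptions by $[m_1]\times\dots\times[m_{L-1}]$. For $1\le j\le L$, let $\mathcal F_j$ be the family of boxes
$$[m_1]\times\dots\times[m_{j-1}]\times I_j\times\dots\times I_{L-1},\qquad I_l\subseteq[m_l],\quad|I_l|=k_l .$$
The boxes in $\mathcal F_j$ have a common size $s_j$, and $s_1/s_j=P_j$. Give them the distortion constraint $D_j=\eta^{2j-1}$.

*The MD code.* The code has $L$ stages. Stage $j$ encodes the error left by the complete reconstructions of the earlier stages. This error has mean square at most $\eta^{2j-2}$, up to an arbitrarily small excess. At each stage we repeat the preceding code independently over many blocks and apply Lemma 4.

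For $j<L$, stage $j$ uses the code (9) with parameters $(k_j,m_j)$ and rate $\varrho_j$. Its $b$-th output is spread over the descriptions whose $j$-th coordinate is $b$. We use a maximum distance separable code, so that any $s_j/k_j$ of these descriptions recover the output. This costs each description $k_j\varrho_j/s_j$. Stage $L$ is an ordinary code of rate $\frac12\log(1/\eta)$, split evenly among the $s_L=K$ descriptions.

A box in $\mathcal F_j$ recovers $k_j$ outputs of stage $j$. A box in any later family contains a box of $\mathcal F_{j+1}$, and so recovers all $m_j$ outputs. Hence every box in $\mathcal F_j$ achieves $D_j$.

The shared randomness can be removed. The distortion vector is an average of those of deterministic codes with the same rates, so time-sharing among finitely many of them approaches it.

Let $R$ be the common description rate. We have the identities
$$\sum_{j\le L}(P_j+P_{j+1})=\sum_j(2j-1)p_j,\qquad\sum_{j<L}P_jh_B(P_{j+1}/P_j)=-\sum_jp_j\log p_j .$$
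Together with (9), they give
$$s_1R=\sum_{j<L}P_jk_j\varrho_j+\frac{P_L}2\log\frac1\eta=\frac12\sum_jp_j\log\frac{p_j}{D_j}+o(1). \tag{10}$$

*The rate of separation.* Suppose that $R\mathbf 1\in\mathcal R_{\rm sep}(\mathbf{CD})$. For small $\eta$, the numbers $H_j=\frac12\log\frac1{C_jD_j}$ are positive and increasing. Put $H_0=0$. Take a rank function $f$ satisfying (1) for these depths, and let $\phi_j(u)$ be the average of $f(S|\emptyset,u)$ over $S\in\mathcal F_j$. Then
$$s_1R\ge\phi_1(0),\qquad\phi_j(H_{j-1})=\phi_j(H_j)+H_j-H_{j-1}.$$

A box in $\mathcal F_{j+1}$ splits into $m_j$ slices according to its $j$-th coordinate. The boxes in $\mathcal F_j$ are the unions of $k_j$ slices of such a box. Han's inequality [14], which holds for submodular functions, gives $\phi_j(u)\ge(k_j/m_j)\phi_{j+1}(u)$. Chaining these relations yields
$$s_1R\ge\sum_jP_j(H_j-H_{j-1})=\frac12\sum_jp_j\log\frac1{C_jD_j}. \tag{11}$$

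Letting $\eta\to0$ in (10) and (11), we find that $\sum_jp_j\log(p_jC_j)\ge0$. This holds for every positive rational $p$, and by continuity for every positive $p$. Put $\sigma=\sum_j1/C_j$. The choice $p_j=1/(\sigma C_j)$ gives $\sigma\le1$.

For a common factor $C$, take $p_j=1/L$, $k_j=L-j$ and $m_j=L-j+1$. Then $K=L!$, and the inequality gives $C\ge L$. ∎

## VI. Conclusion

The polyhedral outer bound of [1] extends to any number of descriptions. Its worst-case gap is $(\frac12+o(1))\log K$ in terms of the number of descriptions, and $(\frac14+o(1))\log L$ in terms of the number of levels. Separation loses exactly a factor of $L$ in distortion in the worst case, and its worst-case rate loss is of order $\log L$. The universal constant of the symmetric problem therefore has no asymmetric analogue.

We have not determined the order of the rate loss of separation as a function of $K$ alone. It lies between $(\frac12-o(1))\log K$ and $K/2$. By Theorem 1, raising the leading term of the lower bound would require an A-MLD converse that goes beyond the monotonicity and submodularity conditions of Definition 1.

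## Appendix A

*Proof of Lemma 2.* The case $q'=q$ is trivial. Otherwise put $\alpha=1-q'/q$ and $V=Y(q')-Y(q)$. The vector $V$ is independent of $Y(q)$ and has variance $\alpha q$ per sample. Moreover,
$$V=\alpha\big(X-Y(q)\big)+V',$$
where $V'$ is independent of $(X,Y(q))$ and has variance $\alpha q'$ per sample. The estimate $\alpha(\hat X_S-Y(q))$ of $V$ therefore has mean squared error $\alpha q'+\alpha^2\Delta_S\le\alpha(q'+\Delta_S)$ per sample. Since the Gaussian law maximizes entropy for a given second moment,
$$I\big(\Gamma_S;Y(q')\,|\,Y(q)\big)=h(V)-h\big(V\,|\,\Gamma_S,Y(q)\big)\ge\frac n2\log\frac{\alpha q}{\alpha(q'+\Delta_S)}.\qquad∎$$

*Proof of Lemma 4.* Let $n$ be the length of $T$, and write $T=\|T\|\omega$ with $\|\omega\|=1$. The shared randomness consists of a uniformly random orthogonal matrix $\Theta$ and an independent variable $\chi$, distributed as the norm of a standard Gaussian vector in $\mathbb R^n$.

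The vector $X=\chi\Theta\omega$ is standard Gaussian. Encode it with an MD code, and let decoder $S$ output $\hat T_S=\sqrt v\,\Theta^{-1}\hat X_S$. Then
$$\|T-\hat T_S\|\le\big|\|T\|-\sqrt v\,\chi\big|+\sqrt v\,\|X-\hat X_S\|.$$
By the $L^1$ law of large numbers, as $\nu\to\infty$,
$$\tfrac1n\mathbb E\big(\|T\|-\sqrt v\,\chi\big)^2\le\tfrac1n\mathbb E\big|\|T\|^2-v\chi^2\big|\to0 .$$
Minkowski's inequality completes the proof. ∎
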